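\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\A}{\mathcal A}
\newcommand{\E}{\mathcal E}
\newcommand{\G}{\mathcal G}
\newcommand{\HH}{\mathcal H}
\newcommand{\W}{\mathcal W}
\newcommand{\CB}{C_B}
\newcommand{\eps}{\varepsilon}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\sgn}{sgn}
\allowdisplaybreaks[1]

\title{The optimal stability profile for the Bogovski\u{\i} constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
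\maketitle

\begin{abstract}
We determine, up to dimensional factors and for every $a\in(0,2)$, the least
amount by which the Bogovski\u{\i} constant of a domain in $\R^n$ with
Fraenkel asymmetry at least $a$ exceeds that of a ball. We also find the exact
leading coefficient as $a\to0$. It is given by a variational formula for
$n\geq3$, and equals $\frac{\pi^2}2\big/\int_{|z|<1}|\arctan(z^2)|$ in the plane.
\end{abstract}

\section{Introduction}

The Bogovski\u{\i} constant $\CB$ measures the cost of solving the divergence
equation with zero boundary values. In the plane it is determined by
Friedrichs' constant for conjugate harmonic functions, as shown by Horgan and
Payne~\cite{HP} and, without regularity assumptions, by Costabel and
Dauge~\cite{CD}. Gazzola, Grunau and Sperone~\cite{GGS} proved that in $\R^n$
it is never smaller than $n$, its value on balls. Wheeler~\cite{W} then showed
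that no other domain attains this value, and obtained a remainder term. We
study the best possible remainder.

Throughout, $n\geq2$ and a \emph{domain} is a bounded connected open subset of
$\R^n$ with Lipschitz boundary. As in~\cite{GGS,W}, $\CB(\Omega)$ is the least
$C$ such that every $f\in L^2(\Omega)$ of mean zero has a lift
$v\in H^1_0(\Omega;\R^n)$ with
\[
 \diver v=f,\qquad \int_\Omega|\nabla v|^2\leq C\int_\Omega f^2 .
\]
The Fraenkel asymmetry $\A(\Omega)\in[0,2)$ is the infimum of
$|\Omega\mathbin\triangle B'|/|\Omega|$ over balls $B'$ of volume $|\Omega|$.
The largest nondecreasing function for which
$\CB(\Omega)-n\geq\Phi_n(\A(\Omega))$ holds on all domains other than balls is
\[
 \Phi_n(a)=\inf\{\CB(\Omega)-n:\ \A(\Omega)\geq a\},\qquad 0<a<2.
\]
In these terms, \cite[Theorem~1]{W} states that
\begin{equation}\label{eq:wheeler}
 \Phi_n(a)\geq n\Bigl[\Bigl(1+\frac a2\Bigr)^{1+2/n}
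 +\Bigl(1-\frac a2\Bigr)^{1+2/n}-2\Bigr]\geq\frac{n+2}{2n}\,a^2 .
\end{equation}
The optimal coefficient is left undetermined there. For the planar
isoperimetric inequality, the analogous coefficient at small asymmetry was
found for convex sets by Hall, Hayman and Weitsman~\cite{HHW,HH}, whose work
leads to a subordination problem, and for general sets by Cicalese and
Leonardi~\cite{CL}, through a selection principle.

Our starting point is Wheeler's observation that $\CB-n$ controls the distance
of the torsion function from a quadratic. We deduce that any sequence of almost
minimisers, whatever its topology, has a first-order boundary displacement in
$L^1$ which accounts for all of its asymmetry. This takes the place of a
selection principle. The limiting problem concerns a Hankel form on the Bergman
space when $n=2$, and the second variation of a multiple Cosserat eigenvalue
when $n\geq3$. As $a\to2$, the order of $\Phi_n$ is set by networks of thin
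corridors.

Let $B$ be the unit ball and $\sigma$ the uniform probability measure on
$\Sp=\partial B$. For a function $g$ on $\Sp$, write $g_k$ for its spherical
harmonic component of degree $k$; norms on $\Sp$ refer to $\sigma$. Let $\G$ be
the set of measurable $g:\Sp\to[-1,1]$ with $g_1=0$. Define
\begin{equation}\label{eq:gamma2}
 \gamma_2=\frac{\pi^2}{2J}\approx3.105,\qquad
 J=\int_{|z|<1}|\arctan(z^2)|\,dx\,dy,
\end{equation}
and, for $n\geq3$,
\begin{equation}\label{eq:gamman}
 \frac1{\gamma_n}=\sup_{g\in\G}\sum_{k\geq3}\frac{\|g_k\|_2^2}{q_k},
 \qquad q_k=\frac{n+2}{n-2}\cdot\frac{k(k-1)}{k-2}.
\end{equation}
Finally, put $\alpha_2=1$ and $\alpha_n=2$ for $n\geq3$.

\begin{theorem}\label{thm:main}
Let $n\geq2$ and $\beta_n=\frac2n+\frac2{n-1}$. There are $c_n,C_n>0$ such that
\begin{equation}\label{eq:profile}
 c_n\frac{a^{\alpha_n}}{(2-a)^{\beta_n}}\leq\Phi_n(a)
 \leq C_n\frac{a^{\alpha_n}}{(2-a)^{\beta_n}}
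 \qquad\text{for all }a\in(0,2).
\end{equation}
At the ball,
\begin{equation}\label{eq:limit}
 \lim_{a\to0}\frac{\Phi_n(a)}{a^{\alpha_n}}=\gamma_n ,
\end{equation}
and for $n\geq3$ one has
\begin{equation}\label{eq:bounds}
 6\,\frac{n+2}{n-2}\leq\gamma_n\leq4\pi\,\frac{n+2}{n-2}.
\end{equation}
\end{theorem}

Thus $\CB-n\geq\gamma\A^{\alpha_n}$ holds on all domains of sufficiently small
asymmetry if $\gamma<\gamma_n$, and fails if $\gamma>\gamma_n$. For instance
$\gamma_3\geq30$, whereas the coefficient in~\eqref{eq:wheeler} is $5/6$. The
lower bounds in~\eqref{eq:wheeler} also stay bounded as $a\to2$, while
$\Phi_n$ blows up. We have not determined the best constant in
$\CB-n\geq c\A^{\alpha_n}$ without a smallness assumption; see
Remark~\ref{rem:global}.

\section{The torsion defect and compactness}

Let $|\Omega|=|B|$. Let $w\in H^1_0(\Omega)$ be the solution of $-\Delta w=1$,
extended by zero, and put
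\[
 T=\int_\Omega w,\qquad Z=x+n\nabla w,\qquad D(\Omega)=\int_\Omega|Z|^2 .
\]
Integration by parts gives $D=\int_\Omega|x|^2-n^2T$, and the Saint--Venant
inequality says that $n^2T\leq\int_B|x|^2$. Hence
\begin{equation}\label{eq:moment}
 \int_{\Omega\mathbin\triangle B}\bigl||x|^2-1\bigr|
 =\int_\Omega|x|^2-\int_B|x|^2\leq D(\Omega).
\end{equation}
Call $\Omega$ \emph{normalised} if, in addition, its centroid is the origin.
In that case \cite[Proposition~2]{W} gives
\begin{equation}\label{eq:defect}
 D(\Omega)\leq n\bigl(\CB(\Omega)-n\bigr)T .
\end{equation}

The linearised asymmetry of $\rho\in L^1(\Sp)$ is
\[
 N(\rho)=\min_{y\in\R^n}\|\rho-y\cdot\theta\|_1
 =\max_{g\in\G}\int_\Sp\rho g\,d\sigma,
\]
where $\theta$ is the variable on $\Sp$ and the second equality is the
Hahn--Banach theorem. If $\rho$ is smooth with mean zero and $\eps\downarrow0$,
then
\begin{equation}\label{eq:graph}
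 \Omega_\eps=\{r\theta:r\geq0,\ r^n<1+\eps\rho(\theta)+O(\eps^2)\}
 \quad\Longrightarrow\quad \A(\Omega_\eps)=\eps N(\rho)+O(\eps^2).
\end{equation}
Indeed, only balls with radius $1+O(\eps^2)$ and centre $\eps y/n$, with $y$
bounded, compete, and these are given by $r^n<1+\eps\,y\cdot\theta+O(\eps^2)$.
The next result shows that general almost minimisers behave like such graphs.

\begin{proposition}\label{prop:compact}
Let $\Omega_j$ be domains with $|\Omega_j|=|B|$, $\sup_j\CB(\Omega_j)<\infty$
and $D(\Omega_j)=O(\eps_j^2)$, where $0<\eps_j\to0$. After passing to a
subsequence, there is $\rho\in L^1(\Sp)$ such that
\begin{equation}\label{eq:weak}
 \frac1{\eps_j|B|}\Bigl(\int_{\Omega_j}P-\int_BP\Bigr)
 \longrightarrow\int_\Sp\rho P\,d\sigma
\end{equation}
for every polynomial $P$, and
\begin{equation}\label{eq:asym}
 \limsup_{j\to\infty}\frac{\A(\Omega_j)}{\eps_j}\leq N(\rho).
\end{equation}
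\end{proposition}

\begin{proof}
We take $j$ large and omit it from $\Omega_j$ and $\eps_j$. Treating the shell
$||x|^2-1|\leq\eps$ and its complement separately, we get
$|\Omega\mathbin\triangle B|\leq C\eps$ from~\eqref{eq:moment}.

\emph{Step 1: the domains are uniformly bounded.}
Let $V(r)=|\Omega\setminus B_r|$, so that $V(1)\leq C\eps\leq|B|/2$. For
$r\geq1$ and $d>0$, put $p=\min\{1,(|x|-r)_+/d\}$ and $f=p-\bar p$, where the
bar denotes the mean over $\Omega$. By Cauchy--Schwarz,
$\|f\|_2^2\geq\frac12\|p\|_2^2\geq\frac12V(r+d)$. If $v$ is a lift of $f$, the
H\"older and Sobolev inequalities give
\[
 \|f\|_2^2=-\int_\Omega\nabla p\cdot v
 \leq\frac1dV(r)^{\frac{n+1}{2n}}\|v\|_{\frac{2n}{n-1}}
 \leq\frac CdV(r)^{\frac{n+1}{2n}}\|f\|_2 .
\]
Thus $V(r+d)\leq Cd^{-2}V(r)^{1+1/n}$. The choice
$d=\sqrt{2C}\,V(r)^{1/(2n)}$ at least halves $V$. Iterating in the manner of
De Giorgi and Stampacchia, we find that $V$ vanishes at
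$1+C'V(1)^{1/(2n)}$. Hence $\Omega\subset B_2$.

\emph{Step 2: strong compactness.}
Let $\chi$ be the indicator of $\Omega$ and set $\rho^j=\rho^j_+-\rho^j_-$,
where
\[
 \rho^j_+(\theta)=\frac n\eps\int_1^2\chi(r\theta)\,r^{n-1}dr,\qquad
 \rho^j_-(\theta)=\frac n\eps\int_0^1\bigl(1-\chi(r\theta)\bigr)r^{n-1}dr .
\]
These two functions need not have disjoint supports. They are bounded in
$L^1$, since
$\int(\rho^j_++\rho^j_-)\,d\sigma=|\Omega\mathbin\triangle B|/(\eps|B|)$.

Fix $\delta\in(0,\frac12)$ and let $K=\exp(\delta^2\Delta_\Sp)$. For smooth $g$
with $|g|\leq1$, put $\tilde g=g-Kg$ and
$Y=\nabla_\Sp\Delta_\Sp^{-1}\tilde g$. Then $|\tilde g|\leq2$, and
$\|Y\|_2\leq\delta$ because $(1-e^{-t})^2\leq t$. Let $\eta(r)$ be $0$ for
$r\leq1-\delta$, $1$ for $r\geq1$, and affine in between. The field
\[
 \xi(r\theta)=\eta(r)r^{1-n}\tilde g(\theta)\,\theta-\eta'(r)r^{2-n}Y(\theta)
\]
is divergence free in $\R^n$, and $\int_\Omega|\xi|^2\leq C(\delta+\eps)$. We
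have $\int\nabla w\cdot\xi=0$, and $\int_Bx\cdot\xi=0$ as $\tilde g$ has mean
zero. Therefore
\[
 \Bigl|\int_\Omega x\cdot\xi-\int_Bx\cdot\xi\Bigr|
 =\Bigl|\int_\Omega Z\cdot\xi\Bigr|\leq C\eps(\delta+\eps)^{1/2}.
\]
Also $|x\cdot\xi-\tilde g(x/|x|)|\leq C\delta^{-1}||x|^2-1|$, so
\eqref{eq:moment} gives
$|\int\rho^j\tilde g\,d\sigma|\leq C(\delta+\eps)^{1/2}+C\eps/\delta$. Taking
the supremum over $g$ yields
\[
 \limsup_{j\to\infty}\|\rho^j-K\rho^j\|_1\leq C\delta^{1/2}.
\]
Since $K$ is compact on $L^1(\Sp)$ and $\delta$ is arbitrary, a subsequence of
$\rho^j$ converges in $L^1$ to some $\rho$. A polynomial satisfies
$|P(x)-P(x/|x|)|\leq C||x|^2-1|$ on $B_2$, so \eqref{eq:weak} follows
from~\eqref{eq:moment}.

\emph{Step 3: there is no cancellation along rays.}
By~\eqref{eq:moment}, the radii $r<\frac12$ contribute $O(\eps)$ to
$\|\rho^j_-\|_1$. For almost every $\theta$, the function $r\mapsto w(r\theta)$
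is absolutely continuous on $[\frac12,2]$, vanishes at $r=2$, and vanishes
together with its derivative almost everywhere off $\Omega$. Suppose that the
radii in $(\frac12,1)$ contribute to $\rho^j_-(\theta)$. Then $w(s\theta)=0$
for some $s\in(\frac12,1)$, so $\int_s^2\partial_rw\,dr=0$ and
\[
 \int_s^2\chi\,r\,dr=\int_s^2\chi\,Z\cdot\theta\,dr
 \leq\Bigl(\int_s^2\chi\,r\,dr\Bigr)^{1/2}
 \Bigl(\int_s^2\chi\,|Z|^2\,\frac{dr}r\Bigr)^{1/2}.
\]
On such a ray, then,
$\eps\rho^j_+(\theta)\leq C\int_0^2\chi|Z|^2r^{n-1}dr$. Integrating in $\theta$
gives $\int\min\{\rho^j_+,\rho^j_-\}\,d\sigma\leq C\eps$, and consequently
\begin{equation}\label{eq:mass}
 \frac{|\Omega_j\mathbin\triangle B|}{\eps_j|B|}\longrightarrow\|\rho\|_1 .
\end{equation}

\emph{Step 4: translations.}
For fixed $y$, the domains $\Omega_j-\eps_jy/n$ satisfy the hypotheses too.
Since $\int_By\cdot\nabla P=n|B|\int_\Sp(y\cdot\theta)P\,d\sigma$, formula
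\eqref{eq:weak} identifies their limit as $\rho-y\cdot\theta$. Applying
\eqref{eq:mass} to them and minimising over $y$ proves~\eqref{eq:asym}.
\end{proof}

To prove~\eqref{eq:limit} it suffices to establish two facts.
\begin{itemize}
\item[(L)] If $\Omega_j$ are normalised domains, not balls, with
$\CB(\Omega_j)\to n$, then along a subsequence
$\liminf(\CB(\Omega_j)-n)/\A(\Omega_j)^{\alpha_n}\geq\gamma_n$.
\item[(U)] For each $\gamma>\gamma_n$ there is a family of domains as
in~\eqref{eq:graph}, with $N(\rho)>0$, such that
$\CB(\Omega_\eps)-n\leq\gamma\,(\eps N(\rho))^{\alpha_n}$ for all small $\eps$.
\end{itemize}
Indeed, (L) gives $\liminf\Phi_n(a)/a^{\alpha_n}\geq\gamma_n$. In (U), the
constraint $\A(\Omega_\eps)\geq a$ is met with $\eps=a/N(\rho)+O(a^2)$, which
gives the matching upper bound. Note that $\CB(\Omega_j)>n$ in (L),
by~\eqref{eq:wheeler}.

\section{The optimal coefficient in the plane}

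Identify $\R^2$ with $\mathbb C$. Let $\kappa(\Omega)$ be the supremum of
$|\int_\Omega f^2|/\int_\Omega|f|^2$ over nonzero holomorphic
$f\in L^2(\Omega)$ of mean zero. Friedrichs' constant, the supremum of
$\|\re f\|_2^2/\|\operatorname{Im}f\|_2^2$ over the same class, is
$\Gamma=(1+\kappa)/(1-\kappa)$. The identity $\CB=1+\Gamma$
of~\cite[Theorem~2.1]{CD} therefore reads
\begin{equation}\label{eq:kappa}
 \CB(\Omega)-2=\frac{2\kappa}{1-\kappa};
\end{equation}
see also~\cite[Section~2]{Liu}. By polarisation,
\begin{equation}\label{eq:bilinear}
 \Bigl|\int_\Omega fh\Bigr|\leq\kappa\,\|f\|_2\|h\|_2
\end{equation}
for holomorphic $f,h\in L^2(\Omega)$ of mean zero. The constant $J$ enters
through a factorisation.

\begin{lemma}\label{lem:factor}
For every $g\in\G$ there are holomorphic functions $f,h$ on $B$, vanishing at
$0$, such that $\frac4\pi\re(fh)$ is the harmonic extension of $g-g_0$ and
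\[
 \int_B|f|^2\leq J,\qquad\int_B|h|^2\leq J .
\]
\end{lemma}

\begin{proof}
We may assume that $g$ is not constant, and write $g_0=2t/\pi-1$ with
$0<t<\pi$. Put
\[
 L(\zeta)=-\log(1-\zeta),\qquad
 F_t(\zeta)=\frac{L(e^{it}\zeta)-L(e^{-it}\zeta)}{2i}.
\]
Then $g_0+\frac4\pi F_t$ maps $B$ conformally onto the strip
$\{|\re\zeta|<1\}$, and $F_{\pi/2}=\arctan$. The harmonic extension of $g$ is
thus $g_0+\frac4\pi\re F_t(\omega)$ for a holomorphic $\omega:B\to B$ with
$\omega(0)=0$. From $g_1=0$ we get $\omega'(0)=0$, and the Schwarz lemma gives
$|\omega(z)|\leq|z|^2$.

As $F_t$ is univalent, $F_t(\zeta)=\zeta\psi(\zeta)^2$ with $\psi$ holomorphic.
Take
\[
 f=z\,\psi(\omega),\qquad h=\frac\omega z\,\psi(\omega),
\]
so that $fh=F_t(\omega)$ and $|h|\leq|f|$. For $r<1$ the function
$\zeta\mapsto\psi(\omega(r\zeta))$ is subordinate to
$\zeta\mapsto\psi(r^2\zeta)$. Its mean square on $\Sp$ is therefore no larger,
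by Littlewood's theorem~\cite[Theorem~1.7]{Du}. Integration in $r$ gives
\[
 \int_B|f|^2\leq\int_B|z|^2|\psi(z^2)|^2=\int_B|F_t(z^2)| .
\]

It remains to see that the last integral is largest for $t=\pi/2$. Fix
$s\in(0,1)$. The closed curve $c(\vartheta)=L(se^{i\vartheta})$ is convex,
since $\re(1+\zeta L''/L')=\re\frac1{1-\zeta}>0$. Let
\[
 m(t)=\int_0^{2\pi}|c(\vartheta+t)-c(\vartheta-t)|\,d\vartheta
 =2\int_0^{2\pi}|F_t(se^{i\vartheta})|\,d\vartheta .
\]
We have $m(t)=m(\pi-t)$, so suppose $t<\pi/2$. The points with parameters
$\vartheta-t$, $\vartheta+t$, $\vartheta+\pi-t$, $\vartheta+\pi+t$ form a
convex quadrilateral, in which the sum of two opposite sides is at most the sum
of the diagonals. Integrating in $\vartheta$ gives $m(t)\leq m(\pi/2)$.
\end{proof}

\begin{proof}[Proof of \eqref{eq:limit} for $n=2$]
\emph{Proof of \textup{(L)}.}
On a normalised domain, $Z=z+4\partial_{\bar z}w$ has mean zero and $\bar Z$ is
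holomorphic. In particular $\int_\Omega\bar Z\,\partial_{\bar z}w=0$, so
\eqref{eq:bilinear} gives
$D=\int_\Omega z\bar Z\leq\kappa\|z\|_2D^{1/2}$. With~\eqref{eq:moment},
\begin{equation}\label{eq:planar-defect}
 D\leq\kappa^2\int_\Omega|z|^2\leq\kappa^2\Bigl(\frac\pi2+D\Bigr).
\end{equation}
Proposition~\ref{prop:compact} thus applies with $\eps_j=\kappa(\Omega_j)$, and
the limit $\rho$ has mean zero. Let $f,h$ be holomorphic polynomials vanishing
at $0$. Their means over $\Omega_j$ are $O(\eps_j)$, and $\int_Bfh=0$. Apply
\eqref{eq:bilinear} after subtracting these means, divide by $\eps_j$ and
use~\eqref{eq:weak}. The result is
\[
 \pi\Bigl|\int_\Sp\rho fh\,d\sigma\Bigr|\leq\|f\|_{L^2(B)}\|h\|_{L^2(B)} .
\]
By uniform approximation this holds for $f(sz)$ and $h(sz)$, where $s<1$ and
$f,h$ come from Lemma~\ref{lem:factor}; dilation does not increase their norms.
As $s\to1$, $\frac4\pi\re(fh)(s\theta)$ tends to $g-g_0$ boundedly and almost
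everywhere. Hence $\int\rho g\,d\sigma\leq4J/\pi^2$ for all $g\in\G$, that is,
$N(\rho)\leq2/\gamma_2$. Now (L) follows from \eqref{eq:asym}
and~\eqref{eq:kappa}.

\emph{Proof of \textup{(U)}.}
Let $F(z)=\arctan(z^2)$ and $\mu=F/|F|$. Let $\mu_m$ be the $m$th Fej\'er mean
of $\mu$ in the angular variable, so that $|\mu_m|\leq1$ and $\mu_m\to\mu$ in
$L^2(B)$. The Bergman projection $b$ of $\mu_m$ is a polynomial, and $b(0)=0$
because $\mu(iz)=-\mu(z)$. By density of the polynomials,
\begin{equation}\label{eq:projection}
 \int_BH\bar b=\int_BH\bar\mu_m
 \qquad\text{for every holomorphic }H\in L^1(B).
\end{equation}
Define the polynomial $\eta$ by $(z\eta)'=b$, and put $\rho=2\re\eta$ on $\Sp$.
This function has mean zero, and comparison of Taylor coefficients gives
$\pi\int_\Sp\rho F\,d\sigma=\int_BF\bar b$. On $\Sp$ we have
$\frac4\pi\re F(e^{i\vartheta})=\sgn\cos2\vartheta$, which belongs to $\G$.
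Thus
\begin{equation}\label{eq:near-extremal}
 N(\rho)\geq\frac4{\pi^2}\re\int_BF\bar\mu_m
 \longrightarrow\frac{4J}{\pi^2}=\frac2{\gamma_2}\qquad(m\to\infty).
\end{equation}

Fix $m$. For small $\eps$, the map $\phi=z+\eps z\eta$ is conformal near
$\overline B$, and $\Omega_\eps=\phi(B)$ has the form in~\eqref{eq:graph}. Let
$f$ be holomorphic on $\Omega_\eps$ with mean zero and $\|f\|_2=1$, and put
$h=(f\circ\phi)\phi'$. Then $\|h\|_{L^2(B)}=1$ and
$\int_Bh\,(1+\eps\bar b)=0$, whence $h(0)=O(\eps)$. Since $\int_Bh^2b=0$,
\[
 \int_{\Omega_\eps}f^2=\int_Bh^2\,\frac{1+\eps\bar b}{1+\eps b}
 =\pi h(0)^2+\eps\int_Bh^2\bar b+O(\eps^2),
\]
uniformly in $f$. By~\eqref{eq:projection}, $|\int_Bh^2\bar b|\leq1$. Therefore
$\kappa(\Omega_\eps)\leq\eps+O(\eps^2)$ and
$\CB(\Omega_\eps)-2\leq2\eps+O(\eps^2)$. In view of~\eqref{eq:near-extremal},
this proves (U) when $m$ is large.
\end{proof}

\section{The optimal coefficient in higher dimensions}

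A \emph{pair} on $\Omega$ is $u=(p,\tau)$, where $p\in L^2(\Omega)$ and
$\tau\in L^2(\Omega;\R^{n\times n})$ has divergence-free rows. Set
\[
 \W_\Omega(u)=\int_\Omega|p\,\Id-\tau|^2,\qquad
 \E_\Omega(u)=\int_\Omega(p-\bar p)^2-n\W_\Omega(u),
\]
and use the same letters for the associated bilinear forms. Both are unchanged
when a multiple of $(1,\Id)$ is added to $u$. Let $v_p\in H^1_0(\Omega;\R^n)$
solve $\Delta v_p=\nabla p$. The admissible $\tau$ form the orthogonal
complement of the gradients of $H^1_0$ fields, so
$\min_\tau\W_\Omega(p,\tau)=\|\nabla v_p\|_2^2$. Since $\CB$ is the best
constant in the Ne\v{c}as inequality
$\|p-\bar p\|_2^2\leq C\|\nabla v_p\|_2^2$~\cite[Proposition~2.11]{GGS},
\begin{equation}\label{eq:dual}
 \CB(\Omega)-n=\sup_{\W_\Omega(u)>0}\frac{\E_\Omega(u)}{\W_\Omega(u)} .
\end{equation}
This holds for all $n\geq2$; a formulation of this kind underlies the numerical
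method in~\cite{Ga}. For the rest of the section, $n\geq3$.

We recall the classical spectrum of the Cosserat operator
$\mathcal Cp=\diver v_p$ on $B$; see~\cite[Section~3.1]{GGS}. If $p$ is a
homogeneous harmonic polynomial of degree $m\geq1$, then
\[
 v_p=\frac{(|x|^2-1)\nabla p}{2(2m+n-2)},\qquad
 \mathcal Cp=\frac m{2m+n-2}\,p .
\]
On the orthogonal complement of the harmonic functions $\mathcal C$ is the
identity, because $v_{\Delta\varphi}=\nabla\varphi$ for
$\varphi\in C_c^\infty(B)$. Let $\HH$ be the space of pairs on $B$ with
$\bar p=0$. We give it the norm $\|u\|=\W_B(u)^{1/2}$, which is equivalent to
the $L^2$ norm. Writing $\tau=p\,\Id-\nabla v_p+\tau'$, we have on $\HH$
\begin{equation}\label{eq:diagonal}
 \W_B(u)=\langle\mathcal Cp,p\rangle+\|\tau'\|_2^2,\qquad
 \E_B(u)=-\langle(n\mathcal C-1)p,p\rangle-n\|\tau'\|_2^2 .
\end{equation}
Thus the kernel $\mathcal K$ of $\E_B$ consists of the pairs
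\[
 u_y=\Bigl(y\cdot x,\ (y\cdot x)\Id-\frac{y\otimes x}n\Bigr),\qquad y\in\R^n,
\]
and $\E_B(u)\leq-c\|u\|^2$ on $\mathcal K^\perp$ for some $c>0$. We have
$\W_B(u_y)=|B||y|^2/(n(n+2))$. On any domain with centroid $\bar x$, direct
computation gives
\begin{equation}\label{eq:linear}
 \E_\Omega(u_y)=\int_\Omega P_y-|\Omega|(y\cdot\bar x)^2,\qquad
 \E_\Omega(u_y,u)=\int_\Omega y\cdot\tau x-(y\cdot\bar x)\int_\Omega p,
\end{equation}
where $P_y=(y\cdot x)^2-|y|^2|x|^2/n$. The polynomial $P_y$ is harmonic, and
$\sum_iP_{e_i}=0$.

Let $\rho\in L^1(\Sp)$ satisfy $\rho_0=\rho_1=0$. Put
$Q(\rho)=\sum_{k\geq3}q_k\|\rho_k\|_2^2$ if $\rho_2=0$, and $Q(\rho)=\infty$
otherwise. For $u\in\HH$ smooth up to the boundary, let
\[
 \ell_y(u)=|B|\int_\Sp\rho\;y\cdot\tau\theta\,d\sigma,
\]
and let $G(y)\geq0$ be the supremum of $2\ell_y(u)+\E_B(u)$ over polynomial
pairs $u\in\HH$.

\begin{lemma}\label{lem:trace}
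With these definitions,
\[
 \sum_{i=1}^nG(e_i)=Q(\rho)\sum_{i=1}^n\W_B(u_{e_i}).
\]
If $\rho$ is a finite sum of spherical harmonics of degree at least three, then
$G$ is a quadratic form, $\ell_y$ extends continuously to $\HH$, and
$2\ell_y+\E_B\leq G(y)$ on all of $\HH$.
\end{lemma}

\begin{proof}
Let $H_k$ be the homogeneous harmonic extension of $\rho_k$. If $u$ is
polynomial, or if $\rho$ is a finite sum, only finitely many $\rho_k$
contribute to $\ell_y(u)$. The divergence theorem then gives
\[
 \ell_y(u)=\frac1n\sum_k\int_B\tau:(y\otimes\nabla H_k)
 =\frac1n\sum_k\int_B\bigl(p\,\partial_yH_k+\tau':(y\otimes\nabla H_k)\bigr),
\]
since $\nabla v_p$ is orthogonal to gradients of harmonic fields. When $\rho$
is a finite sum, this formula provides the extension. The functions
$\partial_yH_k$ are mutually orthogonal, as are the fields $\nabla H_k$, and
\[
 (n\mathcal C-1)\,\partial_yH_k=\lambda_k\,\partial_yH_k,\qquad
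 \lambda_k=\frac{(n-2)(k-2)}{2k+n-4}.
\]
If $\rho_2\ne0$, taking $\tau'=0$ and $p$ a large multiple of $\partial_iH_2$
shows that $G(e_i)=\infty$ for some $i$. Otherwise, completing the squares
in~\eqref{eq:diagonal} gives
\[
 2\ell_y(u)+\E_B(u)\leq\sum_{k\geq3}
 \Bigl(\frac{\|\partial_yH_k\|_{L^2(B)}^2}{n^2\lambda_k}
 +\frac{|y|^2\|\nabla H_k\|_{L^2(B)}^2}{n^3}\Bigr).
\]
The right side equals $G(y)$, because it is approached by the polynomial pairs
given by the partial sums of $p=\sum\partial_yH_k/(n\lambda_k)$ and
$\tau'=n^{-2}\sum y\otimes\nabla H_k$. To finish, sum over $y=e_i$ and use
\[
 \|\nabla H_k\|_{L^2(B)}^2=nk|B|\,\|\rho_k\|_2^2,\qquad
 \frac kn\Bigl(1+\frac1{\lambda_k}\Bigr)=\frac{q_k}{n+2},\qquad
 \sum_i\W_B(u_{e_i})=\frac{|B|}{n+2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of \eqref{eq:limit} for $n\geq3$]
\emph{Proof of \textup{(L)}.}
By~\eqref{eq:defect}, Proposition~\ref{prop:compact} applies with
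$\eps_j^2=\CB(\Omega_j)-n$. The normalisation gives $\rho_0=\rho_1=0$. For
polynomial pairs $u^1,\dots,u^n\in\HH$, formula~\eqref{eq:dual} yields
\[
 \sum_i\E_{\Omega_j}(u_{e_i}+\eps_ju^i)
 \leq\eps_j^2\sum_i\W_{\Omega_j}(u_{e_i}+\eps_ju^i).
\]
By~\eqref{eq:linear}, $\sum_i\E_{\Omega_j}(u_{e_i})$ is exactly zero. Since
$\E_B(u_{e_i},u^i)=0$, \eqref{eq:linear} and~\eqref{eq:weak} give
$\E_{\Omega_j}(u_{e_i},u^i)=\eps_j\ell_{e_i}(u^i)+o(\eps_j)$. Dividing by
$\eps_j^2$ and passing to the limit,
\[
 \sum_i\bigl(2\ell_{e_i}(u^i)+\E_B(u^i)\bigr)\leq\sum_i\W_B(u_{e_i}).
\]
Lemma~\ref{lem:trace} now shows that $Q(\rho)\leq1$. In particular
$\rho\in L^2$ and $\rho_2=0$. Cauchy--Schwarz and~\eqref{eq:gamman} give
$N(\rho)^2\leq Q(\rho)/\gamma_n\leq1/\gamma_n$, and (L) follows
from~\eqref{eq:asym}.

\emph{Proof of \textup{(U)}.}
Given $\gamma>\gamma_n$, choose $g\in\G$ and $m$ so that
$\rho=\sum_{k=3}^mg_k/q_k$ has $Q(\rho)>1/\gamma$. Since
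$N(\rho)\geq\int\rho g\,d\sigma=Q(\rho)$, we have $Q(\rho)<\gamma N(\rho)^2$.
It is therefore enough to construct domains as in~\eqref{eq:graph} with
\begin{equation}\label{eq:recovery}
 \CB(\Omega_\eps)-n\leq\eps^2Q(\rho)+O(\eps^3).
\end{equation}
Take
\[
 \Omega_\eps=\{r\theta:r\geq0,\ r^n<1+\eps\rho(\theta)+\eps^2h(\theta)\},
\]
where the spherical harmonic $h$ of degree two will prevent the multiple
eigenvalue from splitting at second order. As $h$ varies,
$y\mapsto\int hP_y\,d\sigma$ runs through all traceless quadratic forms. By
Lemma~\ref{lem:trace} we can thus arrange that
\begin{equation}\label{eq:balance}
 G(y)+|B|\int_\Sp\Bigl(h+\frac{\rho^2}n\Bigr)P_y\,d\sigma=Q(\rho)\,\W_B(u_y)
 \qquad\text{for all }y .
\end{equation}

Choose diffeomorphisms $X_\eps:\overline B\to\overline{\Omega_\eps}$, smooth in
$(\eps,x)$, with $X_0$ the identity. Given a pair on $\Omega_\eps$, add the
multiple of $(1,\Id)$ that makes $\int_Bp\circ X_\eps=0$, and apply the Piola
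transform
\[
 (p,\tau)\longmapsto
 \bigl(p\circ X_\eps,\ (\tau\circ X_\eps)\operatorname{cof}\nabla X_\eps\bigr).
\]
This identifies pairs on $\Omega_\eps$, modulo $(1,\Id)$, with $\HH$. The two
forms become bounded forms $\E^\eps,\W^\eps$ on $\HH$, and $u_y$ becomes
$u_y^\eps=u_y+O(\eps|y|)$. All three depend smoothly on $\eps$ in norm. For
small $\eps$, every element of $\HH$ can be written as $u_y^\eps+u$ with
$u\in\mathcal K^\perp$.

The centroid of $\Omega_\eps$ is $O(\eps^2)$, and $P_y$ is orthogonal to $1$
and $\rho$ on $\Sp$. Hence \eqref{eq:linear} and polar coordinates give
\begin{align*}
 \E^\eps(u_y^\eps)
 &=\frac{n|B|}{n+2}\int_\Sp(1+\eps\rho+\eps^2h)^{1+2/n}P_y\,d\sigma
 +O(\eps^4|y|^2)\\
 &=\eps^2|B|\int_\Sp\Bigl(h+\frac{\rho^2}n\Bigr)P_y\,d\sigma+O(\eps^3|y|^2).
\end{align*}
Next we claim that, for $u\in\HH$,
\[
 \E^\eps(u_y^\eps,u)=\eps\,\ell_y(u)+O(\eps^2|y|\,\|u\|).
\]
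The functional on the left is smooth in $\eps$ and vanishes at $\eps=0$, so it
suffices to identify its derivative on a dense set. By dilation and
mollification, we may take $u$ to be a smooth pair on a neighbourhood of
$\overline B$. Its restriction to $\Omega_\eps$ corresponds to $u+O(\eps)$ in
$\HH$. Thus $\E^\eps(u_y^\eps,u)=\E_{\Omega_\eps}(u_y,u)+O(\eps^2)$, which is
$\eps\ell_y(u)+O(\eps^2)$ by~\eqref{eq:linear}. This proves the claim.

Now let $u\in\mathcal K^\perp$. We have
$\E^\eps(u)=\E_B(u)+O(\eps\|u\|^2)$ and
$\eps^2|y|\|u\|\leq\eps^3|y|^2+\eps\|u\|^2$, while
$\|u\|^2\leq-\E_B(u)/c$. Therefore
\begin{align*}
 \E^\eps(u_y^\eps+u)
 &\leq\E^\eps(u_y^\eps)+2\eps\ell_y(u)+(1-C\eps)\E_B(u)+C\eps^3|y|^2\\
 &\leq\E^\eps(u_y^\eps)+\frac{\eps^2G(y)}{1-C\eps}+C\eps^3|y|^2
 \leq\bigl(\eps^2Q(\rho)+C'\eps^3\bigr)\W_B(u_y),
\end{align*}
by Lemma~\ref{lem:trace} and~\eqref{eq:balance}. On the other hand,
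$\W^\eps(u_y^\eps+u)\geq(1-C\eps)\W_B(u_y)$, because $u$ is orthogonal to
$u_y$. So \eqref{eq:dual} gives~\eqref{eq:recovery}.
\end{proof}

\begin{proof}[Proof of \eqref{eq:bounds}]
For integers $k\geq3$ one has $6\leq k(k-1)/(k-2)\leq k+3$. The first
inequality gives the lower bound. For the upper bound, write
$x_1+ix_2=se^{i\vartheta}$, and let $h=s\cos3\vartheta$ and $g=\sgn h$. On
$\Sp$, both are orthogonal to polynomials of degree at most two; in particular
$g\in\G$. We have $\|h\|_2^2=1/n$ and
$\|h\|_1=\int|\theta_1|\,d\sigma\geq\sqrt{2/(\pi n)}$, the last inequality by
comparison with a standard Gaussian vector. The mean of $|\nabla h|^2$ over $B$
is $5$, so Dirichlet's principle gives $n\sum_kk\|h_k\|_2^2\leq5$. Hence
\[
 \frac2{\pi n}\leq\Bigl(\int_\Sp gh\,d\sigma\Bigr)^2\leq\frac{Q(h)}{\gamma_n}
 \leq\frac{n+2}{n-2}\cdot\frac8{n\gamma_n}.\qedhere
\]
\end{proof}

\section{Large asymmetry}

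\begin{proof}[Proof of \eqref{eq:profile}]
We show that $\Phi_n(a)$ is comparable to $(2-a)^{-\beta_n}$ for $a$ near $2$.
Together with~\eqref{eq:limit} and the monotonicity of $\Phi_n$, this
gives~\eqref{eq:profile} on the whole interval. Constants below depend only
on~$n$.

\emph{Lower bound.}
Let $\eps=1-a/2$ be small, $|\Omega|=|B|$ and $\A(\Omega)\geq a$. Then every
unit ball contains at most $\eps|B|$ of the volume of $\Omega$. Choose
$s_i<t_i$ so that $\{x_i\leq s_i\}$ and $\{x_i\geq t_i\}$ each contain the
fraction $1/(4n)$ of that volume, and let $L=\max_i(t_i-s_i)$, say $L=t_1-s_1$.
The box $\prod_i[s_i,t_i]$ contains at least half of $\Omega$ and is covered by
$C(1+L)^n$ unit balls. Hence $L\geq c\eps^{-1/n}\geq1$.

Tile $\R^n$ by closed cubes of side $d$, where
$d^{\,n-1}=8\sqrt n\,|B|\eps$. Call a cube \emph{full} if $\Omega$ occupies
more than half of it, and let $F$ be the union of the full cubes. The full
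cubes meeting a given closed ball of radius $\frac12$ lie in a unit ball. There
are thus at most $2\eps|B|d^{-n}$ of them, and their diameters sum to at most
$\frac14$. By considering the distance from the centre, we see that a path
within this ball from the centre to the boundary has length at least $\frac14$
outside $F$. A path whose endpoints are at least $L$ apart contains
$\lfloor2L\rfloor$ consecutive arcs of this type, and so has length at least
$L/4$ outside $F$.

Let $p(x)$ be the infimum of the length outside $F$ of polygonal paths from
$\{x_1\leq s_1\}$ to $x$. This function is $1$-Lipschitz and constant on each
full cube. It vanishes for $x_1\leq s_1$ and is at least $L/4$ for
$x_1\geq t_1$. Thus $f=p-\bar p$ satisfies $\|f\|_{L^2(\Omega)}\geq cL$. A lift
$v$ of $f$, extended by zero, vanishes on at least half of each cube that is
not full. Poincar\'e's inequality on those cubes gives
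\[
 \|f\|_2^2=-\int_{\Omega\setminus F}\nabla p\cdot v
 \leq Cd\,\|\nabla v\|_2\leq Cd\,\CB(\Omega)^{1/2}\|f\|_2 .
\]
Consequently $\CB(\Omega)\geq cL^2/d^2\geq c'\eps^{-\beta_n}$, and for small
$\eps$ the same order holds for $\CB(\Omega)-n$.

\emph{Upper bound.}
We use a periodic network; see~\cite{XGX} for inf-sup estimates in a related
periodic geometry. For an integer $m\geq2$, let $M=m^n$, $k=m^{n-1}$ and
$A=\bigcup_{j=0}^k(jM,jM+1)$. Define
\[
 \Omega_m=\{x\in(0,kM+1)^n:\ x_i\in A\text{ for at least }n-1\text{ indices }i\}.
\]
This connected open set consists of unit cubes: the junctions, indexed by
$\{0,\dots,k\}^n$, and straight corridors of $M-1$ cubes between neighbouring
junctions. Near any boundary point, after reflecting some coordinates, its
indicator is nondecreasing in every coordinate. It is therefore locally a
Lipschitz epigraph in the direction $(1,\dots,1)$.

The volume of $\Omega_m$ is comparable to $k^nM=M^n$. A ball of that volume
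meets a bounded number of corridors and junctions, so
\begin{equation}\label{eq:network}
 2-\A(\Omega_m)\leq CM^{1-n}=Cm^{-n(n-1)} .
\end{equation}
Let $u=(p,\tau)$ be a pair on $\Omega_m$, and let $p_R$ be the mean of $p$ on
the unit cube $R$. Apply \eqref{eq:dual} on each box formed by two adjacent
cubes $R\sim R'$, and sum. This gives
\[
 \sum_R\int_R(p-p_R)^2+\Sigma\leq C\W_{\Omega_m}(u),\qquad
 \Sigma=\sum_{R\sim R'}(p_R-p_{R'})^2 .
\]
Along a corridor, including its two junctions, the squared oscillation of $p_R$
is at most $M$ times the contribution of that corridor to $\Sigma$. If $p_*$ is
the average of $p_R$ over the junctions, the discrete Poincar\'e inequality on
$\{0,\dots,k\}^n$ therefore gives
\[
 \sum_{\text{junctions}}(p_R-p_*)^2\leq Ck^2M\Sigma .
\]
Comparing each remaining cube with an end of its corridor, we obtain
\[
 \sum_R(p_R-p_*)^2\leq CM\sum_{\text{junctions}}(p_R-p_*)^2+CM^2\Sigma
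 \leq Ck^2M^2\Sigma .
\]
By~\eqref{eq:dual}, $\CB(\Omega_m)\leq Ck^2M^2=Cm^{4n-2}$. Choose the least
$m\geq2$ for which the right side of~\eqref{eq:network} is at most $2-a$. Since
$4n-2=n(n-1)\beta_n$, we conclude that $\Phi_n(a)\leq C(2-a)^{-\beta_n}$.
\end{proof}

\begin{remark}[Ellipses are not extremal]
Write $(\zeta^{-1}\arctan\zeta)^{1/2}=\sum_{j\geq0}b_j\zeta^{2j}
=1-\frac16\zeta^2+\frac{31}{360}\zeta^4-\cdots$. Parseval's identity turns
\eqref{eq:gamma2} into
\[
 \gamma_2=\pi\Bigl(\sum_{j\geq0}\frac{b_j^2}{2j+1}\Bigr)^{-1}<\pi .
\]
An ellipse with axis ratio $1+\eps$ has $\A=2\eps/\pi+O(\eps^2)$, and testing
$\kappa$ with $f=z$ gives $\CB-2\geq2\eps$. Along ellipses, therefore,
$\liminf(\CB-2)/\A\geq\pi$.
\end{remark}

\begin{remark}[The global coefficient]\label{rem:global}
Let $\gamma_n^*\leq\gamma_n$ be the best constant in
$\CB-n\geq c\A^{\alpha_n}$ over all domains. For $n\geq3$, \eqref{eq:wheeler}
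and~\eqref{eq:bounds} give $\frac12\leq\gamma_n^*\leq20\pi$, so Wheeler's
coefficient has the correct order in the dimension. For $n=2$, the comparison
of radial moments in~\cite[Section~3]{W} gives
$\int_\Omega|z|^2\geq\frac\pi2(1+\frac12\A^2)$ on normalised domains. Combining
this with \eqref{eq:moment}, \eqref{eq:planar-defect} and~\eqref{eq:kappa}, we
get
\[
 \frac{\A^2}2\leq\frac{\kappa^2}{1-\kappa^2}\leq\frac{(\CB-2)^2}4,
\]
and hence $\sqrt2\leq\gamma_2^*\leq\gamma_2$. We expect that
$\gamma_2^*=\gamma_2$, but have not proved it.
\end{remark}

\begin{thebibliography}{99}

\bibitem{CL}
M.~Cicalese and G.~P.~Leonardi,
A selection principle for the sharp quantitative isoperimetric inequality,
\emph{Arch. Ration. Mech. Anal.} \textbf{206} (2012), 617--643.

\bibitem{CD}
M.~Costabel and M.~Dauge,
On the inequalities of Babu\v{s}ka--Aziz, Friedrichs and Horgan--Payne,
\emph{Arch. Ration. Mech. Anal.} \textbf{217} (2015), 873--898.

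\bibitem{Du}
P.~L.~Duren, \emph{Theory of $H^p$ Spaces}, Academic Press, New York, 1970.

\bibitem{Ga}
D.~Gallistl,
Rayleigh--Ritz approximation of the inf-sup constant for the divergence,
\emph{Math. Comp.} \textbf{88} (2019), 73--89.

\bibitem{GGS}
F.~Gazzola, H.-C.~Grunau and G.~Sperone,
A unified approach to the divergence equation and related functional
inequalities, arXiv:2608.25861 (2026).

\bibitem{HH}
R.~R.~Hall and W.~K.~Hayman,
A problem in the theory of subordination,
\emph{J. Anal. Math.} \textbf{60} (1993), 99--111.

\bibitem{HHW}
R.~R.~Hall, W.~K.~Hayman and A.~W.~Weitsman,
On asymmetry and capacity,
\emph{J. Anal. Math.} \textbf{56} (1991), 87--123.

\bibitem{HP}
C.~O.~Horgan and L.~E.~Payne,
On inequalities of Korn, Friedrichs and Babu\v{s}ka--Aziz,
\emph{Arch. Ration. Mech. Anal.} \textbf{82} (1983), 165--179.

\bibitem{Liu}
X.~Liu,
Verified two-sided bounds for the inf-sup constant of the divergence on planar
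polygons, arXiv:2611.31734 (2026).

\bibitem{W}
G.~Wheeler,
Rigidity and stability for the Bogovski\u{\i} constant,
arXiv:2609.13763 (2026).

\bibitem{XGX}
Q.~Xin, S.~Gong and J.~Xu,
Sharp inf-sup estimate for the Stokes equation in tight domains with periodic
pillars and some numerical implications, arXiv:2604.12643 (2026).

\end{thebibliography}

\end{document}
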